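\documentclass[10pt]{article}
\usepackage[reqno]{amsmath}
\usepackage{amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{pro}[theorem]{Proposition}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\dv}{div}

\title{A short proof of local boundary regularity for the Navier--Stokes equations in nonendpoint Lorentz spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Barker's theorem that solutions in $L_\infty L^{3,q}$, $q<\infty$, are regular up to a flat boundary. The partial regularity theory is replaced by one decay estimate. Backward uniqueness and unique continuation are both deduced from one elementary Carleman inequality.
\end{abstract}

\section{Introduction}

The purpose of this paper is to simplify the proof of a boundary regularity criterion for the three dimensional Navier--Stokes equations, in which the velocity is assumed to be bounded in time with values in a critical Lorentz space.

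Local criteria in terms of the velocity begin with Serrin \cite{Serrin} and Struwe \cite{Struwe}. The limiting class $L_\infty L_3$ was treated by Escauriaza, Seregin and \v Sver\'ak \cite{ESS} in the interior, by Seregin \cite{S2005} near a flat boundary, and by Mikhailov and Shilkin \cite{MSh} near a curved one. Wang and Zhang \cite{WZ} and Phuc \cite{Phuc} extended the interior result to $L_\infty L^{3,q}$ with $q$ finite. The boundary version is the main result of Barker \cite[Theorem 1.3]{Barker}, and it is the statement proved here.

\begin{theorem}\label{main}
Let $3\le q<\infty$. Suppose that
\[
v\in L_{2,\infty}(Q^+(2))\cap W^{1,0}_2(Q^+(2)),\qquad p\in L_{\frac32}(Q^+(2))
\]
is a distributional solution of
\begin{equation}\label{NS}
\partial_tv+\dv v\otimes v-\Delta v=-\nabla p,\qquad \dv v=0
\end{equation}
in $Q^+(2)$, that $v=0$ on the flat part $\{x_3=0\}$ of the boundary, and that
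\[
M:=\|v\|_{L_\infty(-4,0;L^{3,q}(B^+(2)))}<\infty .
\]
Then $v$ is H\"older continuous in $\bar Q^+(1/2)$.
\end{theorem}

The notation is that of \cite{Barker}. For $z=(x,t)$ we put $Q(z,r)=B(x,r)\times\,]t-r^2,t[$. The centre is omitted when it is the origin, $B=B(1)$, $Q=Q(1)$, and the sign $+$ denotes the part where $x_3>0$. The space $L_{s,l}$ has exponent $s$ in space and $l$ in time. The space $W^{1,0}_{s,l}$ requires $v,\nabla v\in L_{s,l}$, and $W^{2,1}_{s,l}$ also requires $\nabla^2v,\partial_tv\in L_{s,l}$. A single index means $s=l$. The mean of $p(\cdot,t)$ over $D$ is $[p]_D$.

The Lorentz quasinorms are given, with $d(\alpha)=|\{x\in D:|f(x)|>\alpha\}|$, by
\[
\|f\|_{L^{3,q}(D)}^q=3\int_0^\infty\alpha^{q-1}d(\alpha)^{\frac q3}\,d\alpha,\qquad
\|f\|_{L^{3,\infty}(D)}=\sup_{\alpha>0}\alpha\,d(\alpha)^{\frac13}.
\]
We use the embedding $L^{3,q}\subset L^{3,\infty}$ and the standard H\"older, interpolation and Sobolev inequalities
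\begin{gather}
\|f\|_{L_2(B(x,r))}\le cr^{\frac12}\|f\|_{L^{3,\infty}(B(x,r))},\label{holder}\\
\|f\|_{L_{\frac94}}^3\le c\|f\|_{L_2}^2\|f\|_{L^{3,\infty}},\qquad
\|f\|_{L_{\frac{18}7}}^2\le c\|f\|_{L_{\frac94}}\|f\|_{L^{3,\infty}},\label{interp}\\
\|fg\|_{L_2(D)}\le c\|f\|_{L^{3,\infty}(D)}\|g\|_{W^1_2(D)}.\label{form}
\end{gather}
In \eqref{form}, which comes from $W^1_2\subset L^{6,2}$, $D$ is a fixed ball or half-ball.

We now compare the methods. The proof in \cite{Barker} follows \cite{ESS,S2005}. It has one blow-up argument for the interior and another for the boundary, separate pressure iterations for the two cases, a further estimate for the limiting pressure, and a new epsilon regularity criterion. These are built on the Caffarelli--Kohn--Nirenberg theory \cite{CKN,LS,Lin} and its boundary version \cite{S2002}. The theorem can also be deduced from Seregin's later results on $L_\infty L^{3,\infty}$ solutions \cite{S2019}, and related results are in \cite{AB,DW}. All these arguments construct a limit which is a suitable weak solution, and they rely on the backward uniqueness theorem of \cite{ESS}. That theorem is proved with two Carleman inequalities, the second of which has an anisotropic weight designed for the half-space.

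We keep the idea of \cite{ESS} of blowing up and showing that the limiting vorticity vanishes, and simplify the rest in three ways.
\begin{enumerate}
\item By \eqref{form}, the equations can be estimated as a linear system with a drift. One direct estimate (Lemma \ref{decay}), valid at any distance from the boundary, then gives both the scale invariant bounds and H\"older continuity.
\item There is one blow-up argument, and only the velocity passes to the limit. We need no limiting pressure, no theory of suitable weak solutions and no prior interior theorem. Lebesgue's differentiation theorem supplies the regular times.
\item The second Carleman inequality is not needed. The first one, used in a ball of radius $R$, makes the vorticity of order $e^{-cR/\tau}$ at time $-\tau$, even at a fixed distance from the sphere (Lemma \ref{ball}). Letting $\tau\to0$ gives unique continuation. Letting $R\to\infty$ gives backward uniqueness, because a half-space is an increasing union of balls.
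\end{enumerate}
Apart from standard facts about function spaces, we quote only linear Stokes estimates (Lemma \ref{stokes}) and the interior smoothness of bounded solutions (Lemma \ref{serrin}).

Several ingredients have earlier sources. The Stokes splitting in Lemma \ref{decay} is Seregin's \cite{S2002}, and the pairing of exponents is taken from Gustafson, Kang and Tsai \cite{GKT}. Campanato iterations are used in \cite{Lin,LS,DW}. Statements close to Proposition \ref{eps} are obtained in \cite{Barker,S2019} within the theory of suitable weak solutions. Lemma \ref{carleman} is a form of the first Carleman inequality of \cite{ESS}; see also \cite{EF}, and \cite{KT} for the use of self-similar variables. Its usual consequence is Gaussian smallness near the centre of a ball, as in \cite[Lemma 2.2]{LiS}, and weights of the form $e^{(x^2-R^2)/4t}$ appear in one dimensional control theory \cite{DE}. We are not aware of an earlier derivation of half-space backward uniqueness from this inequality alone.

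\section{Local estimates in the interior and near the flat part of the boundary}

From now on $v$ and $p$ are as in Theorem \ref{main}, and $c$ denotes constants depending at most on $q$ and $M$.

\subsection{Stokes estimates}

We recall three facts about the system
\begin{equation}\label{St}
\partial_tu-\Delta u+\nabla\pi=f,\qquad\dv u=0 .
\end{equation}
The symbol $*$ stands either for nothing or for $+$. On domains marked $+$, the condition $u=0$ on $\{x_3=0\}$ is part of the system.

\begin{lemma}\label{stokes}
{\rm(a)} For $f\in L_{\frac98,\frac32}(\R^3_*\times\,]-1,0[)$, there is a solution of \eqref{St} with $u(\cdot,-1)=0$ and
\[
\|u\|_{W^{2,1}_{\frac98,\frac32}}+\|u\|_{L_{\frac94,3}}+\|\nabla\pi\|_{L_{\frac98,\frac32}}\le c\|f\|_{L_{\frac98,\frac32}}.
\]
{\rm(b)} Let $1<s,l<\infty$. If $u\in W^{1,0}_{s,l}(Q^+(2))$ and $\pi,f\in L_{s,l}(Q^+(2))$ satisfy \eqref{St}, then $u\in W^{2,1}_{s,l}(Q^+)$ and $\nabla\pi\in L_{s,l}(Q^+)$.

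\noindent{\rm(c)} If $u\in W^{2,1}_{\frac98,\frac32}(Q^*)$ and $\pi\in W^{1,0}_{\frac98,\frac32}(Q^*)$ satisfy \eqref{St} with $f=0$, then
\[
\|u\|_{C^{\frac12,\frac14}(\bar Q^*(1/2))}+\|\nabla\pi\|_{L_{18,\frac32}(Q^*(1/2))}
\le c\big(\|u\|_{W^{1,0}_{\frac98,\frac32}(Q^*)}+\|\pi\|_{L_{\frac98,\frac32}(Q^*)}\big).
\]
\end{lemma}

Part (a) is maximal regularity \cite{GS}, together with the parabolic Sobolev embedding $W^{2,1}_{\frac98,\frac32}\subset L_{\frac94,3}$. Part (b) and the boundary case of (c) are due to Seregin \cite{S2000,S2009}; see \cite[Theorems 2.3--2.5]{SSh} for these formulations. The interior case of (c) is elementary: $\pi$ is harmonic in $x$, so $u$ solves a heat equation with right-hand side locally in $L_{\infty,\frac32}$.

By \eqref{form} we have $v\in L_4(Q^+(2))$. Also $v\in L_{\frac{18}7,\infty}(Q^+(2))$. Hence $v\cdot\nabla v\in L_{\frac43}\cap L_{\frac98,\frac32}$, and (b) gives
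\begin{equation}\label{strong}
v\in W^{2,1}_{\frac43}(Q^+)\cap W^{2,1}_{\frac98,\frac32}(Q^+),\qquad
\nabla p\in L_{\frac43}(Q^+)\cap L_{\frac98,\frac32}(Q^+).
\end{equation}
Thus \eqref{NS} may be multiplied by any function in $L_4(Q^+)$. Moreover $v\in C([-1,0];L_{\frac43}(B^+))$, so by Fatou's lemma
\begin{equation}\label{everyt}
\|v(\cdot,t)\|_{L^{3,q}(B^+)}\le M\quad\text{for every }t\in[-1,0].
\end{equation}

\subsection{Pressure and velocity estimates}

Extend the functions $v$ and $\nabla p$ by zero to $x_3<0$. Then $v\in W^{1,0}_2(Q)$. For $Q(z,r)\subset Q$ define
\begin{gather*}
G(z,r)=\frac1r\|v\|_{L_{\frac94,3}(Q(z,r))},\qquad
H(z,r;v)=\frac1{r^3}\int_{Q(z,r)}|v|^2,\\
Y(z,r)=\frac1r\Big(\min_{b\in\R^3}\|v-b\|_{L_{\frac94,3}(Q(z,r))}+\|\nabla p\|_{L_{\frac98,\frac32}(Q(z,r))}\Big).
\end{gather*}
These quantities, like $M$, are invariant under the Navier--Stokes scaling. Both $rG$ and $rY$ increase with the cylinder. By \eqref{holder} and \eqref{interp},
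\begin{equation}\label{GH}
G(z,r)^3\le cH(z,r;v)\le c .
\end{equation}

\begin{lemma}\label{decay}
Let $Q(z,r)\subset Q$ and $0<\theta\le1/64$. With $G=G(z,r)$ and $Y=Y(z,r)$, we have
\begin{gather}
\frac1r\int_{Q(z,r/64)}|\nabla v|^2\le cY^2,\label{grad}\\
Y(z,\theta r)\le c\,\theta^{\frac32}Y+c\,\theta^{-1}\min\{GY^{\frac12},\,G^{\frac12}Y\}.\label{dec}
\end{gather}
\end{lemma}

\begin{proof}
If $x_3\le-r/16$, the left-hand sides vanish. If $x_3\ge r/16$, put $\bar z=z$ and $\rho=r/16$. If $|x_3|<r/16$, put $\bar z=(x_1,x_2,0,t)$ and $\rho=r/2$. In both of these cases
\[
Q(z,r/64)\subset Q(\bar z,\rho/4),\qquad Q(\bar z,\rho)\subset Q(z,r).
\]
So we may replace $G$ and $Y$ by their values on $Q(\bar z,\rho)$ and rescale this cylinder to $Q$, which multiplies $\theta$ by $16$ or $2$. The equations now hold in $Q^*$. We have to estimate $\nabla v$ on $Q(1/4)$, and $Y(z',\theta)$ for a cylinder $Q(z',\theta)\subset Q(1/4)$.

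Let $w=v-b$, where $b$ is the minimiser in $Y$ in the interior case and $b=0$ in the boundary case. Then
\[
m:=\|w\|_{L_{\frac94,3}(Q)}\le c\min\{G,Y\}.
\]
Indeed, in the boundary case $v$ vanishes on half of $Q$, so that $|b'|\le c\|v-b'\|_{L_{\frac94,3}(Q)}$ for every constant $b'$.

Take a cut-off $\phi$ that equals $1$ on $Q(1/2)$ and vanishes near the parabolic boundary of $Q$. Multiply $\partial_tw-\Delta w+v\cdot\nabla w+\nabla p=0$ by $\phi^2w$ and integrate by parts:
\begin{align*}
\int_{Q^*}|\nabla(\phi w)|^2&\le c\int_{Q^*}|w|\big(|w|+|v||\phi w|+|p-[p]_{B^*}|\big)\\
&\le cm\big(m+\|\nabla(\phi w)\|_{L_2(Q^*)}+Y\big).
\end{align*}
We used \eqref{form} for the second term. For the third we used the Poincar\'e--Sobolev inequality $\|p-[p]_{B^*}\|_{L_{\frac95,\frac32}(Q^*)}\le cY$ and the duality of $L_{\frac95,\frac32}$ and $L_{\frac94,3}$. Therefore
\begin{equation}\label{cacc}
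\|\nabla v\|_{L_2(Q(1/2))}^2\le cY\min\{G,Y\},
\end{equation}
which proves \eqref{grad}. By \eqref{interp}, $\|v\|_{L_{\frac{18}7,6}(Q)}\le cG^{\frac12}$. H\"older's inequality and \eqref{cacc} now give
\[
F:=\|v\cdot\nabla v\|_{L_{\frac98,\frac32}(Q(1/2))}\le c\min\{GY^{\frac12},\,G^{\frac12}Y\}.
\]

Let $(w^1,p^1)$ be given by Lemma \ref{stokes}(a), with $f=-v\cdot\nabla v$ in $Q^*(1/2)$ and $f=0$ elsewhere. It contributes at most $c\theta^{-1}F$ to $Y(z',\theta)$. The remainder $(w^2,p^2)=(w-w^1,p-p^1)$ solves the homogeneous Stokes system in $Q^*(1/2)$. Subtract from $p^2$ its mean over $B^*(1/2)$. Then Lemma \ref{stokes}(c), Poincar\'e's inequality and \eqref{cacc} give
\[
\|w^2\|_{C^{\frac12,\frac14}(\bar Q(1/4))}+\|\nabla p^2\|_{L_{18,\frac32}(Q(1/4))}\le c(Y+F).
\]
In the boundary case we have extended by zero, which preserves the H\"older bound since $w^2=0$ on $\{x_3=0\}$. By H\"older's inequality,
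\[
\|w^2-w^2(z')\|_{L_{\frac94,3}(Q(z',\theta))}+\|\nabla p^2\|_{L_{\frac98,\frac32}(Q(z',\theta))}\le c\,\theta^{\frac52}(Y+F).
\]
Dividing by $\theta$ and adding the first contribution, we obtain \eqref{dec}.
\end{proof}

The first entry of the minimum in \eqref{dec} is sublinear in $Y$, which keeps $Y$ bounded. The second makes $Y$ decay once $G$ is small.

\begin{pro}\label{eps}
There are positive constants $N$, $N_1$ and $\delta$, depending only on $q$, $M$ and $Y(0,1)$, such that for every cylinder $Q(z,r)\subset Q(3/4)$:
\begin{enumerate}
\item[\rm(i)] $Y(z,r)\le N$;
\item[\rm(ii)] if $H(z,r;v)<\delta$, then $v$ is H\"older continuous in $\bar Q(z,r/2)$ and $|v|\le N_1/r$ there.
\end{enumerate}
\end{pro}

\begin{proof}
With $c$ as in \eqref{dec}, fix $\theta\le1/64$ so that $c\theta^{\frac32}\le\theta/4$, and then $\varepsilon>0$ so that $c\theta^{-1}\varepsilon^{\frac12}\le\theta/4$. For every $Q(z,r)\subset Q$ we have
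\begin{align}
Y(z,\theta r)&\le\tfrac12Y(z,r)+cG(z,r)^2,\label{it1}\\
Y(z,\theta r)&\le\tfrac\theta2Y(z,r)\qquad\text{if }G(z,r)\le\varepsilon,\label{it2}\\
G(z,\theta r)&\le\theta G(z,r)+2\theta^{-1}Y(z,r).\label{it3}
\end{align}
The first two follow from \eqref{dec}, using Young's inequality in the first. For the third, write $v=b+(v-b)$ and note that the $L_{\frac94,3}$ norm of the constant $b$ on $Q(z,\theta r)$ is $\theta^2$ times its norm on $Q(z,r)$.

(i) We have $Q(z,1/4)\subset Q$. For radii larger than $\theta/4$, $Y$ is at most $4\theta^{-1}Y(0,1)$, which is finite by \eqref{strong}. Every smaller radius is reached by iterating \eqref{it1} from a radius in $]\theta/4,1/4]$, and $G\le c$ by \eqref{GH}.

(ii) Let $z'\in\bar Q(z,r/2)$ and $r_j=\theta^jr/2$, and write $G_j=G(z',r_j)$, $Y_j=Y(z',r_j)$. Since $Q(z',r_j)\subset Q(z,r)$, \eqref{GH} and \eqref{it1} give, for every $n$,
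\[
G_n\le c\,\theta^{-n}\delta^{\frac13},\qquad Y_n\le2^{-n}N+c\,\theta^{-2n}\delta^{\frac23}.
\]
Put $X_j=G_j+4\theta^{-2}Y_j$. Choose first $n$ and then $\delta$ so that these bounds imply $X_n\le\varepsilon$. Whenever $X_j\le\varepsilon$, \eqref{it2} and \eqref{it3} yield $Y_{j+1}\le\frac\theta2Y_j$ and $X_{j+1}\le\theta X_j$. By induction,
\[
\frac{G_j}{r_j}\le\frac\varepsilon{r_n},\qquad\frac{Y_j}{r_j}\le2^{n-j}\frac\varepsilon{r_n}\qquad(j\ge n).
\]
Up to an absolute factor, the left-hand sides bound the mean of $|v|$ and the mean oscillation of $v$ over $Q(z',r_j)$. The first inequality therefore gives $|v|\le N_1/r$. The second gives H\"older continuity by Campanato's criterion.
\end{proof}

\section{Local regularity in nonendpoint Lorentz spaces}

\subsection{Vorticity of bounded solutions}

By a weak solution we mean a divergence free field $u$, locally in $L_{2,\infty}\cap W^{1,0}_2$, which satisfies \eqref{NS} when tested with smooth, compactly supported, divergence free fields. No pressure is involved. The following is Serrin's classical result \cite{Serrin}, obtained by applying heat equation estimates to the vorticity; see also \cite[Chapter 13]{RRS}.

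\begin{lemma}\label{serrin}
If $u$ is a weak solution in $Q(z,r)$ with $\|u\|_{L_\infty}+\|\nabla u\|_{L_2}\le K$, then $|\nabla^ju|\le C(j,K,r)$ in $Q(z,r/2)$ for every $j\ge0$.
\end{lemma}

The next statement is proved in the Appendix.

\begin{pro}\label{vort}
Let $u$ be a weak solution in $D\times\,]-T,0[$ such that every $\nabla^ju$, $j\ge0$, is bounded and continuous on $D\times\,]-T,0]$. Let $\omega=\nabla\wedge u$.
\begin{enumerate}
\item[\rm(i)] If $D$ is a ball and $\omega(\cdot,0)$ vanishes near its centre, then $\omega(\cdot,0)=0$ in $D$.
\item[\rm(ii)] If $D=\{x_3>h\}$ and $\omega(\cdot,0)=0$ in $D$, then $\omega=0$ in $\{x_3>h+1\}\times\,]-T',0]$ for some $T'>0$.
\end{enumerate}
\end{pro}

\subsection{Proof of Theorem \ref{main}}

It suffices to find, for each $z_0=(x_0,t_0)\in\bar Q^+(1/2)$, a radius $r<1/4$ with $H(z_0,r;v)<\delta$. Indeed, if $t_0<0$, this inequality persists when $t_0$ is slightly increased. So in all cases Proposition \ref{eps}(ii) gives H\"older continuity in a neighbourhood of $z_0$ relative to $\{t\le0\}$, and the theorem follows by compactness.

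Suppose then that $H(z_0,r;v)\ge\delta$ for all $r<1/4$. Define
\[
v^k(x,t)=k^{-1}v(x_0+x/k,\,t_0+t/k^2),\qquad p^k(x,t)=k^{-2}p(x_0+x/k,\,t_0+t/k^2).
\]
Let $\Omega=\R^3$ if $x_{03}>0$, and $\Omega=\R^3_+$ if $x_{03}=0$.

\medskip\noindent\emph{Step 1: the limit.}
Fix any $Q(z,r)\subset\R^3\times\,]-\infty,0[$. By Proposition \ref{eps}(i) and \eqref{grad}, for all large $k$,
\begin{equation}\label{unif}
\|\nabla v^k\|^2_{L_2(Q(z,r))}\le cN^2r,\qquad\|\nabla p^k\|_{L_{\frac98,\frac32}(Q(z,r))}\le Nr .
\end{equation}
For each $R$, the $v^k$ with $k$ large are also bounded by $M$ in $L_\infty(-R^2,0;L^{3,q}(B(R)))$. The equations then bound $\partial_tv^k$ in $L_{\frac32}(-R^2,0;W^{-1}_{\frac98}(B(R)\cap\Omega))$. By the Aubin--Lions lemma \cite[Corollary 4]{Simon}, a subsequence satisfies, for every $R$,
\begin{equation}\label{conv}
v^k\to u\quad\text{in }L_2(Q(R))\text{ and in }C([-R^2,0];W^{-1}_{\frac98}(B(R)\cap\Omega)).
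\end{equation}
The limit is a weak solution in $\Omega\times\,]-\infty,0[$ and vanishes outside $\Omega$. It obeys the first bound in \eqref{unif}, and $\|u(\cdot,t)\|_{L^{3,q}(\R^3)}\le M$ for a.a.\ $t$. Moreover,
\begin{equation}\label{nontriv}
H(0,r;u)\ge\delta\quad\text{for all }r>0 .
\end{equation}
Since $q<\infty$, \eqref{everyt} and dominated convergence give
\[
\|v^k(\cdot,0)\|_{L^{3,q}(B(R))}=\|v(\cdot,t_0)\|_{L^{3,q}(B(x_0,R/k))}\to0 .
\]
Hence $u(\cdot,0)=0$.

The limit also inherits the following regularity criterion.
\begin{itemize}
\item[(R)] If $B(x,r)\subset\Omega$ and $H(z,r;u)<\delta$, then each $\nabla^ju$ is continuous on $B(x,r/4)\times\,]t-r^2/16,t]$ and is bounded there by a constant independent of $z=(x,t)$.
\end{itemize}
Indeed, $H(z,r;v^k)<\delta$ for large $k$, so $|v^k|\le N_1/r$ in $Q(z,r/2)$ by Proposition \ref{eps}(ii). The same bound holds for $u$, and Lemma \ref{serrin} bounds the derivatives. Their continuity follows from these bounds and the continuity in time in \eqref{conv}.

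\medskip\noindent\emph{Step 2: the vorticity vanishes far away.}
By \eqref{holder} and dominated convergence,
\[
H((x,0),1;u)\le c\int_{-1}^0\|u(\cdot,t)\|^2_{L^{3,q}(B(x,1))}\,dt\to0\quad\text{as }|x|\to\infty .
\]
By (R), Proposition \ref{vort}(ii) applies with $T=1/16$ and some large $h$. Thus $\omega=\nabla\wedge u$ vanishes in $\{x_3>h+1\}\times\,]-T',0]$.

\medskip\noindent\emph{Step 3: the velocity vanishes.}
Almost every $t\in\,]-T',0[$ is a Lebesgue point of all the locally integrable functions $s\mapsto\|u(\cdot,s)\|^2_{L_6(B(R))}$, $R\in\mathbb N$, and satisfies $u(\cdot,t)\in L^{3,q}(\R^3)\cap W^1_{2,\rm loc}(\R^3)$. Fix such a $t$. For any $x\in\Omega$ and an integer $R>|x|$, H\"older's inequality gives, as $r\to0$,
\[
H((x,t),r;u)\le\frac cr\int_{t-r^2}^t\|u(\cdot,s)\|^2_{L_6(B(R))}\,ds=O(r).
\]
So (R) applies at every point of $\Omega\times\{t\}$. By a finite covering, each ball $D\Subset\Omega$ has a time interval ending at $t$ on which the smoothness hypothesis of Proposition \ref{vort} holds. Part (i) of that proposition gives $\omega(\cdot,t)=0$ in $D$ whenever the centre of $D$ lies in $\{x_3>h+1\}$. Such balls cover $\Omega$.

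Therefore $u(\cdot,t)$ is curl free and divergence free, hence harmonic, in $\Omega$. If $\Omega=\R^3_+$, it has zero trace and we extend it by odd reflection. In either case we have an entire harmonic field in $L^{3,q}(\R^3)$, which is zero by the mean value property and \eqref{holder}. Thus $u=0$ a.e.\ in $\R^3\times\,]-T',0[$. This contradicts \eqref{nontriv} for $r^2<T'$. \qed

\section{Appendix: Backward uniqueness from one Carleman inequality}

Here time is reversed and $c$ denotes absolute constants. For $a\ge1$ let
\[
\Phi(x,t)=\big(e^t/t\big)^{2a}e^{-|x|^2/4t}.
\]

\begin{lemma}\label{carleman}
Let $w$ have compact support in $\R^3\times\,]0,1[$, with $w$, $\nabla w$, $\nabla^2w$ and $\partial_tw$ continuous. Then
\begin{equation}\label{carl}
\int\Phi\,(|w|^2+|\nabla w|^2)\,dx\,dt\le2\int\Phi\,|\partial_tw+\Delta w|^2\,dx\,dt .
\end{equation}
\end{lemma}

\begin{proof}
Put $y=x/\sqrt t$, $s=\log t$, $\psi(s)=a(e^s-s)+s/4$ and $f(y,s)=e^{\psi(s)}w(x,t)$. Norms and scalar products are taken in $L_2(\R^3;e^{-|y|^2/4}dy)$. The operator $S=-\Delta_y+\frac12y\cdot\nabla_y+\psi'$ is symmetric, and
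\[
te^\psi(\partial_tw+\Delta w)=\partial_sf-Sf,\qquad\langle Sf,f\rangle=\|\nabla_yf\|^2+\psi'\|f\|^2 .
\]
Since $\frac d{ds}\langle Sf,f\rangle=2\langle Sf,\partial_sf\rangle+\psi''\|f\|^2$ and $\psi''=at$,
\[
I:=\int\|\partial_sf-Sf\|^2\,ds=\int\big(\|\partial_sf\|^2+\|Sf\|^2+at\|f\|^2\big)\,ds .
\]
From $-\psi'\le a-\frac14$ and $\langle Sf,f\rangle\le\|Sf\|^2+\frac14\|f\|^2$ we get $\|\nabla_yf\|^2\le\|Sf\|^2+a\|f\|^2$. As $t<1\le a$, it follows that
\[
\int\big(t^2\|f\|^2+t\|\nabla_yf\|^2\big)\,ds\le2I .
\]
This is \eqref{carl}, because $\nabla_y=\sqrt t\,\nabla_x$ and $t^2e^{2\psi}e^{-|y|^2/4}\,dy\,ds=\Phi\,dx\,dt$.
\end{proof}

\begin{lemma}\label{ball}
Let $R\ge2$. Suppose that $w$, $\nabla w$, $\nabla^2w$ and $\partial_tw$ are continuous in $B(R+1)\times\,]0,1[$, and that there
\begin{equation}\label{ineq}
|w|+|\nabla w|\le1,\qquad|\partial_tw+\Delta w|^2\le\tfrac14(|w|^2+|\nabla w|^2).
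\end{equation}
Suppose also that $|w|+|\nabla w|=O(t^n)$ for every $n$, uniformly in a fixed neighbourhood of $x=0$. Then, for $0<\tau\le1/10$,
\begin{equation}\label{key}
\min_{\tau\le t\le\tau+\tau^2/R^2}\int_{B(R-1)}|w(x,t)|^2\,dx\le cR^5\tau^{-2}e^{-R/4\tau}.
\end{equation}
\end{lemma}

\begin{proof}
Choose $a=R^2/(8\tau(1-\tau))\ge1$. We have
\begin{equation}\label{logder}
\partial_t\log\Phi=\frac{|x|^2-8at(1-t)}{4t^2}.
\end{equation}
Hence the maximum of $\Phi$ over $|x|\ge R$, $0<t\le1/2$ is attained at $|x|=R$, $t=\tau$. It equals
\[
\Phi_0=(e^\tau/\tau)^{2a}e^{-R^2/4\tau}=(e^{2\tau-1}/\tau)^{2a}.
\]
For $1/2\le t<1$ and all $x$, we have $\Phi\le(2\sqrt e)^{2a}\le(10/e)^{2a}\le\Phi_0$. So $\Phi\le\Phi_0$ on the complement of $Z=B(R)\times\,]0,1/2[$ in $\R^3\times\,]0,1[$.

Let $\zeta$ be a cut-off that equals $1$ on $Z$ and vanishes for $|x|\ge R+\frac12$ and for $t\ge\frac34$, with derivatives up to second order bounded by $c$. We may apply \eqref{carl} to $\zeta w$. Indeed, $\Phi(|w|^2+|\nabla w|^2)=O(t^n)$ uniformly for every $n$, near $x=0$ by hypothesis and elsewhere because of the Gaussian factor, so an additional cut-off near $t=0$ can be removed in the limit. By \eqref{ineq}, the integral over $Z$ on the right of \eqref{carl} is absorbed by the left. This leaves
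\[
\int_Z\Phi|w|^2\,dx\,dt\le cR^3\Phi_0 .
\]

Now let $|x|\le R-1$. Then $\Phi(x,\tau)=e^{(R^2-|x|^2)/4\tau}\Phi_0\ge e^{R/4\tau}\Phi_0$. By \eqref{logder}, $\partial_t\log\Phi\ge-2a/\tau\ge-R^2/\tau^2$ for $t\ge\tau$. Therefore
\[
\Phi\ge e^{-1}e^{R/4\tau}\Phi_0\quad\text{on }B(R-1)\times[\tau,\tau+\tau^2/R^2]\subset Z,
\]
and \eqref{key} follows.
\end{proof}

\begin{proof}[Proof of Proposition \ref{vort}]
The equation $\partial_t\omega-\Delta\omega=\omega\cdot\nabla u-u\cdot\nabla\omega$ holds classically. It expresses each $\partial_t\nabla^j\omega$ as a linear combination of spatial derivatives of $\omega$ with bounded coefficients. Consider an open set on which $\omega(\cdot,0)=0$. If all $\nabla^j\omega$ are $O(|t|^n)$ there, then integration in time shows that they are all $O(|t|^{n+1})$. Starting from $n=0$, we see that they vanish there to infinite order at $t=0$.

Let
\[
w(x,t)=\kappa\,\omega(\xi+\lambda x,-\lambda^2t),
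\]
where $B(\xi,\lambda(R+1))\subset D$ and $\omega(\cdot,0)$ vanishes near $\xi$. Then $w$ satisfies the hypotheses of Lemma \ref{ball}, provided that $\kappa>0$ and $\lambda\in\,]0,1/2]$ are small enough. The required smallness depends on $T$ and the bounds for $u$, but not on $\xi$ or $R$.

(i) Let $D=B(\xi,\rho)$, and take $R+1=\rho/\lambda$ with $\lambda\le\rho/3$. Letting $\tau\to0$ in \eqref{key}, we obtain $\omega(\cdot,0)=0$ in $B(\xi,\rho-2\lambda)$. Now let $\lambda\to0$.

(ii) Fix $\lambda$ and $\tau$, take $\xi=(0,0,h+\lambda(R+1))$, and let $R\to\infty$. The balls $B(\xi,\lambda(R-1))$ increase to the half-space $\{x_3>h+2\lambda\}$. In \eqref{key}, the time interval shrinks to $\tau$ and the right-hand side tends to zero. By continuity, $\omega(\cdot,-\lambda^2\tau)=0$ in that half-space. Since $\tau\in\,]0,1/10]$ is arbitrary, the claim holds with $T'=\lambda^2/10$.
\end{proof}

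\end{document}
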